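# A stability criterion for high-frequency oscillations with curved phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider large-amplitude WKB solutions of semilinear hyperbolic systems, with nonlinear phases and variable coefficients. For linear phases and constant coefficients, Lu and Texier found that stability depends on a Levi condition at every resonance. We prove that in general this condition is needed only at *stationary* resonances, where a Poisson bracket vanishes. At all other resonances a reality condition suffices, whatever the sign and size of the coupling.

A wave that crosses a non-stationary resonance is amplified by a finite factor, which we prove to be the one predicted by Rosenbluth. A stationary resonance with the wrong sign causes instability in short time.

As an application, an arbitrarily small chirp suppresses the Raman instability in the high-frequency limit. This holds for coupled Klein-Gordon equations in any dimension and for the Euler-Maxwell equations in plane symmetry.

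## 1. Introduction

This paper concerns the limit $\varepsilon\to0$ for the systems

$$\partial_tu+\frac1\varepsilon A_0u+\sum_{1\le l\le d}A_l\partial_{x_l}u=\frac1{\sqrt\varepsilon}B(u,u).\tag{1.1}$$

Here $u(t,x)\in\mathbb R^N$, the real matrix $A_0$ is skew-symmetric, the real matrices $A_l$ are symmetric, and $B$ is bilinear. All coefficients may depend on $(t,x)\in[0,T]\times\mathbb R^d$. We are given an approximate solution

$$u_a=g\,\vec e\,e^{i\theta}+\bar g\,\bar{\vec e}\,e^{-i\theta}+\sqrt\varepsilon\,v_a,\qquad\theta=\varphi(t,x)/\varepsilon,\tag{1.2}$$

with scalar amplitude $g(t,x)$, polarization $\vec e(t,x)$ and real phase $\varphi$.

*Do the exact solutions which start close to $u_a$ remain close to it on $[0,T]$?* The energy estimate does not decide, since it allows growth like $\exp(Ct/\sqrt\varepsilon)$.

### 1.1. Background

Joly, Métivier and Rauch [JMR] justified geometric optics at large amplitudes under *transparency* conditions, which require interaction coefficients to vanish at resonances. Texier [Te] used such conditions to derive the Zakharov equations.

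Lu and Texier [LT] treated non-transparent resonances of (1.1), for constant coefficients and $\varphi=k\cdot x-\omega t$. Their criterion bears on the trace $\Gamma$ of the product of two interaction coefficients. If $\Gamma<0$ at all these resonances, then $u_a$ is stable. If $\Gamma\notin(-\infty,0]$ at one of them, then $u_a$ is unstable, and this is the case for Raman scattering.

Further instability results were proved by Lu [Lu] for higher-order resonances, by Pan [Pa] for intersecting resonant sets, and by Dumas, Lu and Texier [DLT] for the Euler-Maxwell equations. These works all use linear phases.

Plasma physics suggests a different picture in inhomogeneous media. On a model of two coupled transport equations, Rosenbluth [Ro] found that a gradient limits the amplification to a finite factor. True instabilities survive at exceptional points [LRW], and a chirp of the laser acts like a gradient [MSF]. To our knowledge, no stability theorem for (1.1) was known in this situation.

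### 1.2. Resonances and detuning

We first describe the mechanism formally. The oscillation (1.2) couples a wave with wavenumber $\xi$ on a branch $\lambda_j$ of the characteristic variety to a wave with wavenumber $\xi+\nabla\varphi$ on a branch $\lambda_i$. The coupling is resonant at the zeros of

$$\Phi=\lambda_i(t,x,\xi+\nabla\varphi)+\partial_t\varphi-\lambda_j(t,x,\xi).$$

Along the rays of either wave, $\Phi$ changes at the same rate $\kappa=\partial_t\Phi+\{\lambda_j,\Phi\}$. If we freeze the coefficients at a resonance and let $\tau=(t-t_*)/\sqrt\varepsilon$, we find

$$V_1'=-i\kappa\tau V_1+bV_2,\qquad V_2'=cV_1.\tag{1.3}$$

For $\kappa=0$, solutions grow at the rate $\operatorname{Re}\sqrt{bc}$. This is the setting of [LT], where $\kappa$ vanishes identically. For $\kappa\ne0$, the resonance lasts only for $\tau=O(1)$, and solutions are bounded when $bc$ is real.

### 1.3. Overview of the results

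- Theorem 2.6 is the stability criterion. It allows interaction coefficients of any rank.
- Theorem 2.8 gives the amplification factor at a non-stationary resonance.
- Proposition 2.9 shows that a reality condition is necessary for uniform stability.
- Theorem 2.10 adds convective terms.
- Theorem 5.1 applies the criterion to Raman scattering.

The resonant zone has width $\sqrt\varepsilon$, a scale at which symbolic calculus gains nothing, and there is no conserved positive energy. We therefore build a symmetrizer from functions of the self-adjoint operator $Z=\operatorname{op}(\Phi)/\sqrt\varepsilon$. A normal form makes the non-conservative part of the coupling $O(\langle Z\rangle^{-2})$, and a bounded monotone weight absorbs it. The construction is local, so both types of resonances may occur on the same resonant set.

### 1.4. On related results

The reduction to interacting pairs, the symmetrizer under the Levi condition, and the comparison of upper and lower growth rates follow [LT].

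The condition $\kappa\neq0$ is the analogue of effective hyperbolicity, under which no Levi condition is needed for well-posedness (Ivrii and Petkov [IP], Nishitani [Ni]). Our weight is related to the weights of that theory and to Alinhac's ghost weight [Al].

Equation (1.3) is the Landau-Zener equation [Ze]. Landau-Zener formulas for self-adjoint systems were proved by Hagedorn [Ha], Fermanian Kammerer and Gérard [FG] and Colin de Verdière [CV]. In those works the propagator is unitary, whereas here its boundedness is the main issue.

### 1.5. Open problems

The following questions are not settled here.

- We assume, as in [LT], that non-transparent resonances are separated.
- We do not decide stability at degenerate points: those where $\Gamma=0$ and our sufficient conditions fail, and stationary resonances with $\Gamma>0$ above the boundary of $\operatorname{supp}g$.
- When $\Gamma$ is not real and $\kappa\ne0$, uniform stability fails. We do not decide whether stability with a finite loss of powers of $\varepsilon$ holds.
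- The three-dimensional Euler-Maxwell equations are not covered.

## 2. Assumptions and results

We write $z=(t,x,\xi)$, $z^+=(t,x,\xi+\nabla\varphi)$ and $\{a,b\}=\nabla_\xi a\cdot\nabla_xb-\nabla_xa\cdot\nabla_\xi b$. The $L^2$ norm is $\|\cdot\|$, and $\|u\|_{\varepsilon,s}=\|\langle\varepsilon D\rangle^su\|$. We let $B(u)v=B(u,v)+B(v,u)$. The classes $S^m$ and the quantization $\operatorname{op}$ are recalled in Section 6.1.

**Assumption 2.1 (Smooth spectral decomposition).** The coefficients are bounded with all their derivatives, and

$$H:=A_0/i+\sum_l\xi_lA_l=\sum_{1\le j\le J}\lambda_j\Pi_j,$$

with real $\lambda_j\in S^1$ and orthogonal projectors $\Pi_j\in S^0$ whose sum is the identity.

**Assumption 2.2 (WKB approximate solution).** The function (1.2) solves (1.1) on $[0,T]$ with an additional source $\varepsilon^{K_a}r_a$. The functions $\nabla_{t,x}\varphi$ and $\vec e$ are bounded with all their derivatives, and $g\in C_c^\infty([0,T]\times\mathbb R^d)$. The real smooth functions $v_a,r_a$ are supported in a fixed compact set, and each $(\varepsilon\partial_x)^\alpha(v_a,r_a)$ is uniformly bounded.

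**Definition 2.3 (Resonances).** For $1\le i,j\le J$, let

$$\Phi_{ij}=\lambda_i(z^+)+\partial_t\varphi-\lambda_j(z),\qquad\kappa_{ij}=\partial_t\Phi_{ij}+\{\lambda_j,\Phi_{ij}\},$$

$$b^+_{ij}=\Pi_i(z^+)B(\vec e)\Pi_j(z),\qquad b^-_{ij}=\Pi_j(z)B(\bar{\vec e})\Pi_i(z^+),\qquad\Gamma_{ij}=\operatorname{tr}b^-_{ij}b^+_{ij}.$$

A function is *divisible* at $z$ if it equals $\Phi_{ij}q$ near $z$, with $q$ smooth. The *non-transparent resonant set* $\mathcal R_{ij}$ consists of the $z$ with $(t,x)\in\operatorname{supp}g$ at which $b^+_{ij}$ and $b^-_{ij}$ are not both divisible. It is closed, and $\Phi_{ij}=0$ on it. A point of $\mathcal R_{ij}$ is *stationary* if $\kappa_{ij}=0$ there, and *transversal* otherwise.

We drop the indices when the pair $(i,j)$ is fixed.

**Assumption 2.4.**

(i) (Boundedness.) For some $R$ and some $q^\pm_{ij}\in S^0$, we have $b^\pm_{ij}=\Phi_{ij}q^\pm_{ij}$ for $|\xi|\ge R$ and $(t,x)$ near $\operatorname{supp}g$.

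(ii) (Separation.) The $2J^2$ sets $\{j\}\times\mathcal R_{ij}$ and $\{i\}\times\mathcal R_{ij}^+$ are pairwise disjoint, where $\mathcal R^+=\{z^+:z\in\mathcal R\}$.

Condition (ii) says that each wave takes part in at most one non-transparent resonance.

**Definition 2.5.** Let $z\in\mathcal R_{ij}$. We say that (L), respectively (R), holds at $z$ if there are smooth positive definite Hermitian matrices $s^\pm$ near $z$ with the corresponding property:

- **(L)** (Levi condition) $s^+b^++(s^-b^-)^*$ is divisible at $z$.
- **(R)** (reality condition) The skew-Hermitian parts of $s^+b^+b^-$ and $s^-b^-b^+$ are divisible at $z$.

For instance, suppose that $b^-=\sigma(b^+)^*$ with $\sigma$ a smooth real scalar, a relation of Manley-Rowe type. Then (R) always holds, and (L) holds where $\sigma<0$.

### 2.1. Main result

At a stationary point $z$, let

$$\gamma(z)=|g|\max\{\operatorname{Re}\sqrt\zeta:\ \zeta\in\operatorname{sp}b^-b^+(z)\},$$

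with the principal square root. Let $\gamma(t_0)$ be the maximum of $\gamma(z)$ over all stationary points with $t=t_0$, and $0$ if there are none. We consider the data

$$u(t_0)=u_a(t_0)+\varepsilon^Kw_0,\qquad0\le t_0<T.\tag{2.1}$$

**Theorem 2.6.** *Let Assumptions 2.1, 2.2 and 2.4 hold.*

(i) *Suppose $\gamma(t_0)>0$. Let $\alpha>0$ and $0<K\le K_a$. There is a real family $w_0\in C_c^\infty$, supported in a fixed compact set and bounded in every norm $\|\cdot\|_{\varepsilon,s}$, with the following property. For small $\varepsilon$, the solution of (1.1), (2.1) satisfies*

$$|(u-u_a)(t)|_{L^\infty}\ge\varepsilon^\alpha$$

*at some time $t$ of its interval of existence with $0\le t-t_0\le K\sqrt\varepsilon\,|\ln\varepsilon|/\gamma(t_0)$.*

(ii) *Suppose that* (L) *holds at every stationary point and* (R) *at every transversal point. Let $s>d/2$ and $(d+1)/2<K\le K_a$. There are $C,\varepsilon_0>0$ with the following property. For $\varepsilon<\varepsilon_0$, every $t_0$, and every real $w_0\in H^\infty$ with $\|w_0\|_{\varepsilon,s}\le1$, the solution exists on $[t_0,T]$ and*

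$$\sup_{t_0\le t\le T}\|(u-u_a)(t)\|_{\varepsilon,s}\le C\varepsilon^K.\tag{2.2}$$

**Corollary 2.7.** *Suppose in addition that, at each point of each $\mathcal R_{ij}$, the coefficients $b^\pm$ have rank at most one nearby, $\Gamma\ne0$, and $\operatorname{Im}\Gamma$ is divisible.*

- *If $\Gamma>0$ at some stationary point with $g\ne0$ and $t<T$, then $u_a$ is unstable in the sense of* (i).
- *If $\Gamma<0$ at all stationary points, in particular if there are none, then $u_a$ is stable in the sense of* (ii).

### 2.2. Comments

*On curved phases.* Let the coefficients be constant, and let $\partial_t\varphi+\lambda(\nabla\varphi)=0$ for one of the branches $\lambda$. Introduce the group velocities $\mathbf c_0=\nabla\lambda(\nabla\varphi)$, $\mathbf c_i=\nabla\lambda_i(\xi+\nabla\varphi)$ and $\mathbf c_j=\nabla\lambda_j(\xi)$. Since $\partial_t\nabla\varphi=-\nabla^2\varphi\,\mathbf c_0$, we find

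$$\kappa=(\mathbf c_i-\mathbf c_0)\cdot\nabla^2\varphi\,(\mathbf c_j-\mathbf c_0).\tag{2.3}$$

For a linear phase all resonances are stationary, and Corollary 2.7 is the sign criterion of [LT]. For $d=1$ and $\partial_x^2\varphi\ne0$, a resonance is stationary only if one of the two waves travels at the velocity of the pump wave $u_a$.

*On inhomogeneous media.* Let $d=1$, let the coefficients be independent of time, and let $\partial_t\varphi$ be constant. If the two waves have nonzero group velocities, they have local wavenumbers $k_i(x)$, $k_j(x)$ at fixed frequency, and

$$\kappa=\mathbf c_i\mathbf c_j\,\partial_x(\partial_x\varphi+k_j-k_i).$$

With this expression, (2.4) below is Rosenbluth's formula.

### 2.3. Extensions

We say that unit vectors $p_\varepsilon\in L^2(\mathbb R^d)$ *concentrate at* $z=(t,x,\xi)$ if $\|\operatorname{op}(a(t))p_\varepsilon-a(z)p_\varepsilon\|\to0$ for all scalar $a\in S^0$.

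Let $z_*\in\mathcal R_{ij}$ be transversal, with $i\ne j$, $0<t_*<T$ and $g\Gamma\ne0$ at $z_*$. Suppose that $b^\pm$ have rank one near $z_*$, and let $\vec f(z)$ be a smooth unit vector spanning the range of $b^-$. Let $z_\delta$ be the point at time $t_*-\delta$ on the bicharacteristic of $\lambda_j$ through $z_*$. Set

$$G=\exp\Big(\frac{2\pi|g|^2\Gamma}{|\kappa|}(z_*)\Big).\tag{2.4}$$

**Theorem 2.8 (The gain).** *Assume the hypotheses of Theorem 2.6*(ii). *Let $w$ solve the linearization of (1.1) at $u_a$, with $w(t_*-\delta)=p_\varepsilon\vec f(z_\delta)$, where $p_\varepsilon$ concentrates at $z_\delta$. Then*

$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\Big|\,\|\operatorname{op}(\Pi_l)w(t_*+\delta)\|^2-G_l\Big|=0,$$

*where $G_j=G$, $G_i=(G-1)\,|b^+\vec f|^2(z_*)/\Gamma(z_*)$, and $G_l=0$ otherwise.*

*Suppose moreover that $p_\varepsilon\in H^\infty$ is bounded in $\|\cdot\|_{\varepsilon,s}$ and that $(d+1)/2<K<K_a$. Then the solution of (1.1) issued from $u_a+\varepsilon^K\operatorname{Re}w$ at time $t_*-\delta$ equals $u_a+\varepsilon^K(\operatorname{Re}w+o(1))$ in $\|\cdot\|_{\varepsilon,s}$.*

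**Proposition 2.9 (Reality is necessary).** *Under Assumptions 2.1, 2.2 and 2.4, suppose that $b^-b^+$ has a non-real eigenvalue at a point of some $\mathcal R_{ij}$ with $g\ne0$ and $t<T$. Then the conclusion of Theorem 2.6*(ii) *fails.*

Finally we consider the systems

$$\partial_tu+\frac1\varepsilon A_0u+\sum_l\big(A_l+\sqrt\varepsilon\tilde A_l(u)\big)\partial_{x_l}u=\frac1{\sqrt\varepsilon}B(u,u)+\tilde B(\sqrt\varepsilon,u).\tag{2.5}$$

The real symmetric matrices $\tilde A_l(u)$ are linear in $u$, and $\tilde B$ is smooth on $[0,1]\times\mathbb R^N$ with $\tilde B(\cdot,0)=0$.

**Theorem 2.10 (Convective terms).** *Let Assumptions 2.1, 2.2 and 2.4 hold, with (2.5) in place of (1.1) and with $q^\pm_{ij}\in S^{-1}$. Suppose that $\tilde A_l(\vec e)=0$, and that $\tilde A_l(u)\vec e=0$ for all $u$. Then Theorem 2.6 holds for (2.5), with the norm $|\cdot|_{L^\infty}+|\varepsilon\nabla\cdot|_{L^\infty}$ in* (i) *and with $s>d/2+1$ in* (ii).

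## 3. Main proof

Let $h=\sqrt\varepsilon$. For operators, $O(\cdot)$ refers to the norm on $L^2$, uniformly in $t$.

### 3.1. Preparation

The perturbation $w=u-u_a$ solves

$$\mathcal Dw=h^{-1}\mathcal Bw+f,\tag{3.1}$$

where

$$\mathcal D=\partial_t+\frac i\varepsilon\operatorname{op}(H),\qquad\mathcal B=\sum_{i,j}\Big(e^{i\theta}\operatorname{op}(gb^+_{ij})+\operatorname{op}(\bar gb^-_{ij})e^{-i\theta}\Big),$$

$$f=h^{-1}B(w,w)+B(v_a)w+\tfrac12\sum_l(\partial_{x_l}A_l)w-\varepsilon^{K_a}r_a.\tag{3.2}$$

In Sections 3.1 and 3.2 we treat (3.1) as a linear equation for complex $w$, with a given source $f$.

#### 3.1.1. Normal form reduction

The sets $\mathcal R_{ij}$ are compact. Choose bounded open neighborhoods $V_{ij}$ which still satisfy Assumption 2.4(ii), and real $\chi_{ij}\in C_c^\infty(V_{ij})$ equal to $1$ near $\mathcal R_{ij}$. Let $\mathcal B^r$ be defined like $\mathcal B$, with $\chi_{ij}b^\pm_{ij}$ in place of $b^\pm_{ij}$.

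**Lemma 3.1.** *There is $\mathcal Q=O(1)$ such that*

$$(\mathcal D-h^{-1}\mathcal B^r)(1+h\mathcal Q)=(1+h\mathcal Q)(\mathcal D-h^{-1}\mathcal B)+O(1).$$

*Proof.* By Definition 2.3, Assumption 2.4(i) and a partition of unity, there are $Q^\pm_{ij}\in S^0$ with

$$(1-\chi_{ij})gb^+_{ij}=\Phi_{ij}Q^+_{ij},\qquad(1-\chi_{ij})\bar gb^-_{ij}=\Phi_{ij}Q^-_{ij}.$$

We may assume $Q^+_{ij}=\Pi_i(z^+)Q^+_{ij}\Pi_j$ and $Q^-_{ij}=\Pi_jQ^-_{ij}\Pi_i(z^+)$. Then

$$[\mathcal D,e^{i\theta}\operatorname{op}(Q^+)]=\tfrac i\varepsilon e^{i\theta}\operatorname{op}(\Phi Q^+)+O(1),$$

$$[\mathcal D,\operatorname{op}(Q^-)e^{-i\theta}]=-\tfrac i\varepsilon\operatorname{op}(\Phi Q^-)e^{-i\theta}+O(1).$$

Let $\mathcal Q=i\sum_{i,j}\big(e^{i\theta}\operatorname{op}(Q^+_{ij})-\operatorname{op}(Q^-_{ij})e^{-i\theta}\big)$. It satisfies $h[\mathcal D,\mathcal Q]=-h^{-1}(\mathcal B-\mathcal B^r)+O(h)$. The products $\mathcal Q\mathcal B$ and $\mathcal B^r\mathcal Q$ are $O(1)$. ∎

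#### 3.1.2. Projection and localization

Let $\tilde w=(1+h\mathcal Q)w$ and $w_l=\operatorname{op}(\Pi_l)\tilde w$. Up to terms of norm at most $C(\|w\|+\|f\|)$,

$$\Big(\partial_t+\frac i\varepsilon\operatorname{op}(\lambda_l)\Big)w_l=\frac1h\sum_je^{i\theta}\operatorname{op}(\chi_{lj}gb^+_{lj})w_j+\frac1h\sum_i\operatorname{op}(\chi_{il}\bar gb^-_{il})e^{-i\theta}w_i.\tag{3.3}$$

Fix $(i,j)$. For real $\psi\in C_c^\infty(V_{ij})$, define

$$v=(v_1,v_2)=\big(\operatorname{op}(\psi)e^{-i\theta}w_i,\ \operatorname{op}(\psi)w_j\big).\tag{3.4}$$

From now on $\mu$ and $\Phi$ denote compactly supported real symbols which equal $\lambda_j$ and $\Phi_{ij}$ near $\overline{V_{ij}}$, and $\kappa=\partial_t\Phi+\{\mu,\Phi\}$. We set

$$Z=h^{-1}\operatorname{op}(\Phi),\qquad b=\chi gb^+,\qquad c=\chi\bar gb^-,\qquad\dot v=h\Big(\partial_t+\frac i\varepsilon\operatorname{op}(\mu)\Big)v.$$

Let $X_1=\partial_t+\{\mu+\Phi,\cdot\}$ and $X_2=\partial_t+\{\mu,\cdot\}$. Note that $X_1\Phi=X_2\Phi=\kappa$.

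**Lemma 3.2.** *We have*

$$\dot v=\begin{pmatrix}-iZ&\operatorname{op}(b)\\ \operatorname{op}(c)&0\end{pmatrix}v+hf_\psi,\tag{3.5}$$

*where, with $C$ independent of $\psi$,*

$$\|f_\psi\|\le\big(C\,|(\psi,X_1\psi,X_2\psi)|_{L^\infty}+C_\psi h\big)(\|w\|+\|f\|).$$

*Proof.* Apply $\operatorname{op}(\psi)e^{-i\theta}$ to (3.3) with $l=i$, and $\operatorname{op}(\psi)$ to (3.3) with $l=j$. By (6.1), conjugation by $e^{i\theta}$ changes $\lambda_i$ into $\lambda_j+\Phi_{ij}$ on the left, up to $O(1)$. The commutators with $\operatorname{op}(\psi)$ on the left are $\operatorname{op}(X_1\psi)$ and $\operatorname{op}(X_2\psi)$, up to $O_\psi(\varepsilon)$.

On the right, by separation, every term which does not belong to the pair $(i,j)$ contains two symbols with disjoint supports. In the remaining terms we commute $\operatorname{op}(\psi)$ with $\operatorname{op}(b)$ and $\operatorname{op}(c)$. All these errors are $h^{-1}O_\psi(\varepsilon)$. ∎

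#### 3.1.3. Normal form inside the resonant zone

Let $\mathcal F$ be the algebra of bounded smooth functions on $\mathbb R$ whose derivatives of order at least one are $O(\langle\cdot\rangle^{-2})$. For an operator $X(t)$, let $DX=h\partial_tX+ih^{-1}[\operatorname{op}(\mu),X]$. Then

$$(Xv)^{\cdot}=(DX)v+X\dot v,\qquad h\frac d{dt}\langle v,v'\rangle=\langle\dot v,v'\rangle+\langle v,\dot v'\rangle.$$

In computations on (3.5) we write $a$ for $\operatorname{op}(a)$ and use three rules.

1. For $F\in\mathcal F$ and $a\in S^0$, the operators $[Z,a]$, $[F(Z),a]$, $Da$ and $DF(Z)-F'(Z)\kappa$ are $O(h)$. This is Lemma 6.1.
2. Let $\psi$ be supported in an open set $W$. A symbol which vanishes on $W$ maps $v$ to $O_\psi(\varepsilon)\|w\|$. Hence identities and bounds between symbols need only hold on $W$, since the symbols can be modified elsewhere. By rule 1, functions of $Z$ may be interposed at a cost $O(h)$.
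3. Let $P_1,P_2$ be smooth invertible matrices near a point, extended as nearly constant symbols. Replacing $v$ by $(P_1v_1,P_2v_2)$ changes $(b,c)$ into $(P_1bP_2^{-1},P_2cP_1^{-1})$ and preserves Lemma 3.2.

We write $\equiv$ for equality up to $O(h\|w\|)$ for vectors, and up to $O(h\|w\|^2)$ for scalars.

Let $r(Z)=Z/(Z^2+M^2)$ with $M=1+2\sup(|b|+|c|)$, and

$$y=Yv,\qquad Y=1+r(Z)\begin{pmatrix}0&ib\\-ic&0\end{pmatrix}.$$

Then $\|Y-1\|\le1/2$ for small $\varepsilon$. For $f=0$, equation (3.5) and rule 1 give

$$\dot y_1\equiv i(-Z+rbc)y_1+\big((1-Zr)b+ir'\kappa b+r^2bcb\big)v_2,$$

$$\dot y_2\equiv-ircb\,y_2+\big((1-Zr)c-ir'\kappa c+r^2cbc\big)v_1.$$

The functions $1-Zr$, $r'$ and $r^2$ belong to $\langle Z\rangle^{-2}\mathcal F$. Therefore

$$\dot y\equiv i\Delta y+\langle Z\rangle^{-2}\mathcal Nv,\qquad\Delta=\operatorname{diag}(-Z+rbc,\ -rcb),\tag{3.6}$$

where $\mathcal N$ is a finite sum of terms $F(Z)a$ with $F\in\mathcal F$ and $a\in S^0$.

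A subscript $*$ will mean that the symbols $b,c,\kappa$ are frozen at a point $z_*$. In particular,

$$A_*(Z)=\begin{pmatrix}-iZ&b_*\\c_*&0\end{pmatrix}.$$

For the ordinary differential equation $V'=A_*(\kappa_*\tau)V$, identity (3.6) is exact, with $Z=\kappa_*\tau$.

### 3.2. Symmetrizers

**Lemma 3.3.** *Let $z_*\in\operatorname{supp}\chi_{ij}$ and $\eta>0$. There is a neighborhood $W\subset V_{ij}$ of $z_*$ with the following property. For $\psi\in C_c^\infty(W)$ there is a time-dependent Hermitian form $E(v)$, uniformly equivalent to $\|v\|^2$, such that for $f=0$*

$$h\frac{dE}{dt}\le2\gamma_*E+Ch\|w\|^2.$$

*We can take:*

(a) *$\gamma_*=0$ if $z_*\notin\mathcal R_{ij}$ or if* (L) *holds at $z_*$;*

(b) *$\gamma_*=\eta$ if $z_*$ is transversal, and $\gamma_*=0$ if moreover* (R) *holds at $z_*$;*

(c) *$\gamma_*=\gamma(z_*)+\eta$ if $z_*$ is stationary.*

*Proof.* Conditions (L) and (R) pass from $(b^+,b^-)$ to $(b,c)$. By rule 3 with $P_1=(s^+)^{1/2}$ and $P_2=(s^-)^{1/2}$, we may assume $s^\pm=1$ when one of them is used.

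(a) In both cases $b+c^*=\Phi q$ on $W$, with $q\in S^0$. Thus

$$h\frac d{dt}\|v\|^2\equiv2h\operatorname{Re}\langle Zqv_2,v_1\rangle,\qquad h\frac d{dt}\langle iqv_2,v_1\rangle=-\langle Zqv_2,v_1\rangle+O(\|w\|^2).$$

We take $E=\|v\|^2+2h\operatorname{Re}\langle iqv_2,v_1\rangle$.

(b) Choose $W$ so that $\kappa$ has a constant sign and $|\kappa|\ge\kappa_0>0$ on $W$. With $L$ to be chosen, let

$$m(Z)=\exp\big(-L\operatorname{sgn}(\kappa_*)\arctan Z\big),\qquad E=\|my\|^2,\qquad y^\flat=\langle Z\rangle^{-1}my.$$

We have $m\in\mathcal F$, and by (3.6)

$$\frac h2\frac{dE}{dt}\equiv-L\langle|\kappa|y^\flat,y^\flat\rangle+\operatorname{Re}\langle\mathcal N\langle Z\rangle^{-1}mv,y^\flat\rangle+\operatorname{Re}\langle i\Delta my,my\rangle.$$

Since $y^\flat\equiv Y\langle Z\rangle^{-1}mv$, the second term is at most $C_0\|y^\flat\|^2+O(h\|w\|^2)$. The constant $C_0$ does not depend on $L$, which enters only the $O(h)$ commutators.

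In the third term, the entry $-Z$ of $\Delta$ contributes zero. Under (R), the skew-Hermitian parts of $bc$ and $cb$ have the form $\Phi q$, and

$$r(Z)\operatorname{op}(\Phi q)=hZr(Z)q+O(\varepsilon)=O(h).$$

So the third term is $\equiv0$, and $L=C_0/\kappa_0$ gives the result.

Without (R), we use $|r|\le C\langle Z\rangle^{-1}$. Up to $O(h\|w\|^2)$, the third term is at most $C\|y^\flat\|\|my\|\le\eta E+C_\eta\|y^\flat\|^2$. We take $L=(C_0+C_\eta)/\kappa_0$.

(c) For real $Z$, the eigenvalues of $A_*(Z)$ are $-iZ/2\pm(\zeta-Z^2/4)^{1/2}$, with $\zeta\in\operatorname{sp}c_*b_*$. The identity $2(\operatorname{Re}\sqrt\zeta)^2=|\zeta|+\operatorname{Re}\zeta$ shows that their real parts are at most $\gamma(z_*)$.

We claim that there is a uniformly positive definite matrix $\mathcal E(Z)$, with entries in $\mathcal F$, such that

$$\mathcal EA_*+A_*^*\mathcal E\le(2\gamma(z_*)+\eta)\mathcal E.$$

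For large $|Z|$ we take $Y_*^*Y_*$. Indeed, by (3.6), $Y_*A_*Y_*^{-1}$ is skew-Hermitian up to $O(1/|Z|)$. Near any given real $Z$, Lyapunov's lemma provides a constant solution. The inequality is linear in $\mathcal E$, so a partition of unity proves the claim.

Let $E=\langle\mathcal E(Z)v,v\rangle$ and $\rho=\sup_W(|b-b_*|+|c-c_*|+|\kappa|)$. The spectral theorem and rules 1 and 2 give

$$h\frac{dE}{dt}\le(2\gamma(z_*)+\eta)E+C\rho\|v\|^2+O(h\|w\|^2),$$

with $C$ independent of $W$. Since $\kappa_*=0$, it suffices to shrink $W$. ∎

**Proposition 3.4.** *In each of the two cases below, there are self-adjoint operators $\mathbf S(t)$, with $C^{-1}\le\mathbf S\le C$ for small $\varepsilon$, such that solutions of (3.1) satisfy*

$$\frac d{dt}\langle\mathbf Sw,w\rangle\le\Big(\frac{2\gamma_1}h+C\Big)\langle\mathbf Sw,w\rangle+2\operatorname{Re}\langle\mathbf Sw,f\rangle.\tag{3.7}$$

(a) *Given $t_0$ and $\eta>0$, this holds with $\gamma_1=\gamma(t_0)+\eta$, on a neighborhood of $t_0$ which is independent of $\varepsilon$.*

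(b) *Under the hypotheses of Theorem 2.6*(ii), *it holds with $\gamma_1=0$ on $[0,T]$.*

*Proof.* Cover each $\operatorname{supp}\chi_{ij}$ by finitely many of the sets $W$ of Lemma 3.3. In case (a), cover only its section at $t=t_0$, and restrict to nearby times. Choose cut-offs $\psi_\nu$ supported in these sets, with $\sum\psi_\nu^2>0$ on the set to be covered. Let $v^\nu$ and $E_\nu$ be the corresponding variables and forms.

For each branch $l$, let

$$\Omega_l=\bigcup_i\operatorname{supp}\chi_{il}\ \cup\ \bigcup_j(\operatorname{supp}\chi_{lj})^+.$$

Choose a real symbol $\psi^l$ which vanishes on $\Omega_l$ and equals $1$ outside a small neighborhood of $\Omega_l$. By (3.3), $\frac d{dt}\|\operatorname{op}(\psi^l)w_l\|^2\le C\|w\|^2$ when $f=0$. Define

$$\langle\mathbf Sw,w\rangle=\sum_l\|\operatorname{op}(\psi^l)w_l\|^2+\sum_\nu E_\nu(v^\nu).\tag{3.8}$$

If the neighborhoods of the $\Omega_l$ are small enough, then by (6.1)

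$$\sum_l\|\operatorname{op}(\psi^l)w_l\|^2+\sum_\nu\|v^\nu\|^2=\sum_l\langle\operatorname{op}(a_l)w_l,w_l\rangle+O(\varepsilon\|w\|^2),$$

with $a_l\in S^0$ bounded below by a positive constant. Gårding's inequality shows that (3.8) is equivalent to $\|w\|^2$.

Summing the local estimates gives (3.7) for $f=0$. A source adds exactly $2\operatorname{Re}\langle\mathbf Sw,f\rangle$ to the time derivative. ∎

### 3.3. Proof of Theorem 2.6: instability

#### 3.3.1. Lower bound

Fix $z_*=(t_0,x_*,\xi_*)\in\mathcal R_{ij}$ and $\psi\in C_c^\infty(V_{ij})$ equal to $1$ near $z_*$. Let $\tau=(t-t_0)/h$.

**Lemma 3.5.** *There is a scalar solution $p$ of $\dot p=0$, with $\|p\|=1$, such that $V(\tau)=\int v\bar p\,dx\in\mathbb C^{2N}$ has the following properties.*

(a) *For any fixed $T_1$ and $0\le\tau\le T_1|\ln\varepsilon|$,*

$$|V'-A_*(\kappa_*\tau)V|\le C\big(h^{1/4}\|w\|+h\|f\|\big).\tag{3.9}$$

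(b) *Let $V^0\in\operatorname{ran}\Pi_i(z_*^+)\times\operatorname{ran}\Pi_j(z_*)$. The datum $w(t_0)=p(t_0)(e^{i\theta}V^0_1+V^0_2)$ is smooth, supported in a fixed compact set, and bounded in every $\|\cdot\|_{\varepsilon,s}$. It gives $V(0)=V^0+o(1)$.*

*Proof.* If $\nabla_\xi\Phi(z_*)\ne0$, let $\varrho=h^{3/4}$, and choose a real symmetric matrix $P$ with $P\nabla_\xi\Phi(z_*)=-\nabla_x\Phi(z_*)$. Otherwise let $\varrho=h^{5/4}$ and $P=0$. With $p^0\in C_c^\infty$ of unit norm, set

$$p(t_0)=\varrho^{-d/2}p^0\Big(\frac{x-x_*}\varrho\Big)\exp\frac i\varepsilon\Big(\xi_*\cdot x+\tfrac12P(x-x_*)\cdot(x-x_*)\Big).$$

On this function, monomials of degree one and two in $(x-x_*,\varepsilon D-\xi_*)$ have norms $O(h^{3/4})$ and $O(h^{3/2})$. By the choice of $\varrho$ and $P$, the linear part of $\Phi$ at $z_*$ gives $O(h^{5/4})$. Taylor's formula then yields, at $t=t_0$ and for scalar $a\in S^0$,

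$$\|\operatorname{op}(a-a(z_*))p\|\le Ch^{3/4},\qquad\|(Z-\kappa_*\tau)p\|\le Ch^{1/4}.$$

We have $D\operatorname{op}(a)=O(h)$ and $D(Z-\kappa_*\tau)=\operatorname{op}(\kappa-\kappa_*)+O(\varepsilon)$. Hence both bounds persist for $\tau\le T_1|\ln\varepsilon|$. Testing (3.5) against $p$ gives (a).

For (b), note that $p(t_0)$ and $e^{i\theta}p(t_0)$ concentrate at $z_*$ and $z_*^+$. The cross terms in (3.4) tend to zero, by orthogonality of the projectors if $i\ne j$, and by separation if $i=j$. ∎

#### 3.3.2. Upper bound and conclusion

We may assume $\alpha\le1/8$. Write $\gamma=\gamma(t_0)$, and let $z_*$ be a stationary point where this maximum is attained. The matrix $A_*(0)$ has a left eigenvector $\ell$ with eigenvalue $\zeta$ such that $\operatorname{Re}\zeta=\gamma$. Since $\zeta\ne0$, some $V^0$ in the range of $A_*(0)$ satisfies $\ell V^0=1$.

Lemma 3.5(b) applies to $V^0$. The map $w\mapsto\ell V$ is complex linear. So, taking for $w_0$ the real or the imaginary part of that datum, we obtain a solution of (1.1), (2.1) with $|\ell V(0)|\ge\varepsilon^K/3$.

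Let $\tau_1=K|\ln\varepsilon|/\gamma$, and suppose that $|w|_{L^\infty}<\varepsilon^\alpha$ as long as the solution exists and $\tau\le\tau_1$. Then the solution exists up to $\tau_1$. By finite speed of propagation it is supported in a fixed compact set, so that

$$\|w\|\le C\varepsilon^\alpha.\tag{3.10}$$

By (3.2), $h\|f\|\le C\varepsilon^\alpha\|w\|+Ch\varepsilon^K$. Fix $0<\eta<\alpha\gamma/(2K)$. For small $\varepsilon$, Proposition 3.4(a) gives

$$\|w\|\le C\varepsilon^Ke^{(\gamma+2\eta)\tau}.$$

Since $\kappa_*=0$ and $h^{1/4}\le\varepsilon^\alpha$, estimate (3.9) gives $|(\ell V)'-\zeta\ell V|\le C\varepsilon^{K+\alpha}e^{(\gamma+2\eta)\tau}$. Therefore

$$|\ell V(\tau_1)|\ge\varepsilon^Ke^{\gamma\tau_1}\Big(\frac13-C\varepsilon^\alpha e^{2\eta\tau_1}\Big)=\frac13-o(1).$$

As $|V|\le C\|w\|$, this contradicts (3.10). ∎

### 3.4. Proof of Theorem 2.6: stability

Let $\sigma_s(\xi)>0$ be smooth, equal to $1$ for $|\xi|\le R+1+|\nabla\varphi|_{L^\infty}$, and equal to $\langle\xi\rangle^s$ for large $\xi$. Let $\Lambda=\operatorname{op}(\sigma_s)$. Then $\|\Lambda w\|$ is equivalent to $\|w\|_{\varepsilon,s}$, and $\Lambda\mathcal D\Lambda^{-1}=\mathcal D+O(1)$.

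Up to $O(\varepsilon)$, the operator $\Lambda\mathcal B\Lambda^{-1}$ has the same form as $\mathcal B$, with $b^\pm_{ij}$ multiplied by $\big(\sigma_s(\xi+\nabla\varphi)/\sigma_s(\xi)\big)^{\pm1}$. These factors belong to $S^0$ and equal $1$ near $\mathcal R_{ij}$. Hence Proposition 3.4(b) applies to $\Lambda w$, and

$$\|w(t)\|_{\varepsilon,s}\le C\|w(t_0)\|_{\varepsilon,s}+C\int_{t_0}^t\|f\|_{\varepsilon,s}\,dt'.\tag{3.11}$$

This linear estimate also holds for $s=0$.

For $s>d/2$ we have $|w|_{L^\infty}\le C\varepsilon^{-d/2}\|w\|_{\varepsilon,s}$, so (3.2) gives

$$\|f\|_{\varepsilon,s}\le C\big(1+\varepsilon^{-(d+1)/2}\|w\|_{\varepsilon,s}\big)\|w\|_{\varepsilon,s}+C\varepsilon^{K_a}.$$

As long as $\|w\|_{\varepsilon,s}\le\varepsilon^{(d+1)/2}$, Gronwall's lemma gives $\|w\|_{\varepsilon,s}\le C\varepsilon^K$. Since $K>(d+1)/2$, a continuation argument proves (2.2). ∎

## 4. Other proofs

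### 4.1. Proof of Corollary 2.7

The unstable case is immediate from Theorem 2.6(i).

Near a point where $\Gamma\ne0$, both $b^\pm$ have rank exactly one, and

$$\mathbb C^N=\operatorname{ran}b^+\oplus\ker b^-=\operatorname{ran}b^-\oplus\ker b^+.$$

As in [LT], choose smooth bases adapted to these sums, the first for $v_1$ and the second for $v_2$, with first vectors of unit length. In these bases

$$b^\pm=\operatorname{diag}(\beta^\pm,0,\dots,0),\qquad\beta^+\beta^-=\Gamma.\tag{4.1}$$

Condition (R) holds with $s^\pm=1$ in these bases. Where $\Gamma<0$, condition (L) holds with $s^+=|\beta^-|^2$ and $s^-=-\operatorname{Re}\Gamma$, because $s^+\beta^++s^-\overline{\beta^-}=i\overline{\beta^-}\operatorname{Im}\Gamma$. ∎

### 4.2. Proof of Theorem 2.8

In this section $o(1)$ refers to $\varepsilon\to0$ at fixed $\delta$. The constants $C$ and those in $O(\cdot)$ do not depend on $\delta$. We work on $|t-t_*|\le\delta$. By (3.11), $\|w\|+\|f\|\le C$.

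#### 4.2.1. Localization

Let $\psi_1,\psi_2$ be cut-offs equal to $1$ near the origin, with $\operatorname{supp}\psi_2\subset(-1/2,1/2)$. Define $v$ by (3.4), with

$$\psi=\psi_1\Big(\frac{z-z_*}{\sqrt\delta}\Big)\,\psi_2\Big(\frac{\Phi/\kappa_*-(t-t_*)}\delta\Big).$$

On $\operatorname{supp}\psi$ we have $X_1\Phi=X_2\Phi=\kappa_*+O(\sqrt\delta)$. Lemma 3.2 therefore gives $\|f_\psi\|\le C\delta^{-1/2}+o(1)$.

Let $w'=\operatorname{op}(\Pi_i)e^{i\theta}v_1+\operatorname{op}(\Pi_j)v_2$. By (3.5) and separation,

$$\|(\mathcal D-h^{-1}\mathcal B^r)w'\|\le C\delta^{-1/2}+o(1).$$

Since $\Phi(z_\delta)=-\kappa_*\delta+O(\delta^2)$, we have $\psi(z_\delta)=1$ for small $\delta$. Thus $\tilde w-w'=o(1)$ at time $t_*-\delta$. Lemma 3.1 and (3.11) now give

$$\|w-w'\|\le C\sqrt\delta+o(1).\tag{4.2}$$

Pass to the bases of (4.1). All components of $v_1,v_2$ except the first ones solve uncoupled equations, with data $o(1)$ and sources $O(\delta^{-1/2})$. They are therefore $O(\sqrt\delta)+o(1)$.

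So we may regard $v_1,v_2,b,c$ as scalars, with $bc=|g|^2\Gamma$ and $|b|=|g|\,|b^+\vec f|$ near $z_*$. By (R), $\operatorname{Im}(bc)$ is divisible. Initially $\|v_1\|=o(1)$ and $\|v_2\|=1+o(1)$. By (4.2), it remains to find the limits of these two norms at time $t_*+\delta$.

#### 4.2.2. A monotone quadratic form

In the variable $\tau=Z/\kappa_*$, the frozen form of (3.6) is

$$y'=\mathcal Ay,\qquad\mathcal A=i\Delta_*+\langle Z\rangle^{-2}\mathcal N_*Y_*^{-1},$$

where $\Delta_*$ is real and diagonal. Let $\Theta=\exp\big(i\int_0^\tau\Delta_*\big)$. The remainder in $\mathcal A$ is integrable. Hence there is a fundamental matrix $U$ such that $\Theta^{-1}U$ tends to $1$ at $-\infty$ and to a matrix $\Sigma$ at $+\infty$. By Lemma 6.2(b),

$$|\Sigma_{22}|^2=G_j,\qquad|\Sigma_{12}|^2=G_i.\tag{4.3}$$

**Lemma 4.1.** *Let $E_\pm$ be real diagonal matrices with $E_->\Sigma^*E_+\Sigma$. There are $\eta>0$ and a Hermitian matrix $\mathcal E(\tau)$ with entries in $\mathcal F$, diagonal for large $|\tau|$, such that $\mathcal E(\pm\infty)=E_\pm$ and*

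$$\mathcal E'+\mathcal E\mathcal A+\mathcal A^*\mathcal E\le-\eta\langle Z\rangle^{-2}.$$

*Proof.* For $\pm\tau\ge R_1$, set $\mathcal E=E_\pm+C_1/\tau$. The left-hand side is then $-C_1\tau^{-2}+O\big((1+C_1/R_1)\tau^{-2}\big)$. It is at most $-\tau^{-2}$ if $C_1$ is large and $R_1\ge C_1$.

On these half-lines, $\mathcal H=U^*\mathcal EU$ has a negative definite derivative. Its limits at $-\infty$ and $+\infty$ are $E_-$ and $\Sigma^*E_+\Sigma$. For large $R_1$ we thus have $\mathcal H(-R_1)>\mathcal H(R_1)$.

Prolong $\mathcal H'$ slightly into $(-R_1,R_1)$ by a cut-off. Add a bump function which is positive on this interval, multiplied by the negative definite matrix that makes the integral equal to $\mathcal H(R_1)-\mathcal H(-R_1)$. This extends $\mathcal H$ smoothly with $\mathcal H'<0$. Set $\mathcal E=(U^*)^{-1}\mathcal HU^{-1}$. ∎

#### 4.2.3. Conclusion

Let $E=\langle\mathcal E(Z/\kappa_*)y,y\rangle$. We differentiate $E$ by means of (3.6). We then freeze the coefficients on a neighborhood $W$ of $z_*$, independent of $\delta$, on which $b,c,\kappa$ vary by at most $\rho$.

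Freezing $\kappa$, $\mathcal N$ and $Y$ costs $C\rho\|\langle Z\rangle^{-1}y\|^2+O(h)$. Next,

$$\Delta-\Delta_*=r(Z)(bc-b_*c_*)\operatorname{diag}(1,-1).$$

Its imaginary part contributes $O(h)$, as in Lemma 3.3(b). Its real part enters only through the commutator of $\mathcal E$ with $\operatorname{diag}(1,-1)$, which has compact support in $Z$. It therefore also costs $C\rho\|\langle Z\rangle^{-1}y\|^2+O(h)$. Hence

$$h\frac{dE}{dt}\le(C\rho-\eta)\|\langle Z\rangle^{-1}y\|^2+h\big(C\delta^{-1/2}+o(1)\big).$$

Fix $W$ so small that the first term is nonpositive. For small $\delta$, we obtain

$$E(t_*+\delta)\le E(t_*-\delta)+C\sqrt\delta+o(1).\tag{4.4}$$

At $t=t_*\pm\delta$ we have $\pm\Phi/\kappa_*\ge\delta/2$ on $\operatorname{supp}\psi$. Let $\beta$ be a continuous function equal to $0$ on $(-\infty,\delta/4]$ and to $1$ on $[\delta/2,\infty)$. Approximation of $\beta$ by polynomials gives $\beta(\pm hZ/\kappa_*)v=v+o(1)$. It follows that $F(Z/\kappa_*)v=F(\pm\infty)v+o(1)$ for $F\in\mathcal F$.

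In particular $y=v+o(1)$ at these two times, and (4.4) becomes

$$\limsup_{\delta\to0}\limsup_{\varepsilon\to0}\,\langle E_+v,v\rangle(t_*+\delta)\le(E_-)_{22}.$$

Given $E_+$, we can take for $(E_-)_{22}$ any number above $(\Sigma^*E_+\Sigma)_{22}$, provided that $(E_-)_{11}$ is large. The four choices $E_+=\pm\operatorname{diag}(1,0)$ and $E_+=\pm\operatorname{diag}(0,1)$, together with (4.3), give the stated limits.

For the nonlinear statement, use (2.2) in (3.2). The quadratic term and the remainder are $O(\varepsilon^{2K-(d+1)/2}+\varepsilon^{K_a})=o(\varepsilon^K)$, and (3.11) concludes the proof. ∎

### 4.3. Proof of Proposition 2.9

If the point $z_*$ is stationary, Theorem 2.6(i) with small $\alpha$ contradicts (2.2).

Otherwise, let $\vec f$ be an eigenvector of $c_*b_*$ with a non-real eigenvalue. The plane spanned by $(b_*\vec f,0)$ and $(0,\vec f)$ is invariant under $A_*(Z)$, and lies in $\operatorname{ran}\Pi_i(z_*^+)\times\operatorname{ran}\Pi_j(z_*)$. By Lemma 6.2(a), the equation $V'=A_*(\kappa_*\tau)V$ has an unbounded solution $V^\infty$ in this plane.

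Suppose that (2.2) holds. Take as $w_0$ the real part, then the imaginary part, of a small fixed multiple of the datum of Lemma 3.5(b) for $V^\infty(0)$. Let $V^{\rm re}$ and $V^{\rm im}$ be the corresponding vectors.

By (2.2), $\varepsilon^{-K}(V^{\rm re}+iV^{\rm im})$ is bounded independently of $\tau$ and $\varepsilon$. By (3.9), it converges on bounded intervals to a nonzero multiple of $V^\infty$. This is a contradiction. ∎

### 4.4. Proof of Theorem 2.10

The source (3.2) acquires two terms,

$$f_1=\tilde B(h,u)-\tilde B(h,u_a)-h\sum_l\tilde A_l(w)\partial_{x_l}u_a,\qquad f_2=-\sum_l\mathcal G_l\,\varepsilon\partial_{x_l}w.$$

Here $\mathcal G_l=\tilde A_l(v_a+w/h)$, because $\tilde A_l(\vec e)=0$. Since $\tilde A_l(w)\vec e=0$, we have $\|f_1\|\le C\|w\|$ and $\|f_1\|_{\varepsilon,s}\le C\|w\|_{\varepsilon,s}$ while $w$ is bounded.

We claim that $\mathbf S-1$ is uniformly bounded from $\|\cdot\|$ to $\|\cdot\|_{\varepsilon,1}$. Indeed, the symbols in $\mathcal Q$ now belong to $S^{-1}$. In (3.8), the cut-offs $\psi_\nu$ and $1-\psi^l$ have compact support, and $\sum_l\operatorname{op}(\Pi_l)^2-1$ has order $-1$.

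Let $\mathfrak g=\sum_l(|\mathcal G_l|_{L^\infty}+|\varepsilon\nabla\mathcal G_l|_{L^\infty})$. The claim, the symmetry of $\mathcal G_l$ and an integration by parts give, for all $\phi\in H^1$,

$$\|\mathcal G_l\varepsilon\partial_{x_l}\phi\|_{\varepsilon,-1}\le C\mathfrak g\|\phi\|,\qquad|\operatorname{Re}\langle\mathbf S\phi,\mathcal G_l\varepsilon\partial_{x_l}\phi\rangle|\le C\mathfrak g\|\phi\|^2.\tag{4.5}$$

*Instability.* Suppose that $|w|_{L^\infty}+|\varepsilon\nabla w|_{L^\infty}<\varepsilon^\alpha$. Then the solution can be continued, and $h\mathfrak g\le C\varepsilon^\alpha$. The source enters (3.5) through a compactly supported symbol, hence only through $\|f\|_{\varepsilon,-1}$. By (4.5), $f_2$ contributes to (3.7) and (3.9) no more than $h^{-1}B(w,w)$ does. Section 3.3.2 applies.

*Stability.* Suppose that $\|w\|_{\varepsilon,s}\le\varepsilon^{(d+1)/2}$. In the variable $x/\varepsilon$, the matrix $\mathcal G_l$ is the sum of a function with bounded derivatives and a function bounded in $H^s$, with $s>d/2+1$. Thus $\mathfrak g\le C$, and the commutator estimate [KP] gives

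$$\|[\Lambda,\mathcal G_l]\varepsilon\partial_{x_l}w\|\le C\|w\|_{\varepsilon,s}.$$

By (4.5) with $\phi=\Lambda w$, the term $f_2$ adds at most $C\|w\|^2_{\varepsilon,s}$ to (3.7). Section 3.4 applies. ∎

## 5. Examples: Raman scattering of chirped pulses

Let $\Box_\varsigma=\partial_t^2-\varsigma^2\Delta$ and $0<\vartheta<1$. Our first example couples a light wave $a$ to a plasma wave $n$ in $\mathbb R^d$:

$$(\varepsilon^2\Box_1+1)a=-hna,\qquad(\varepsilon^2\Box_\vartheta+1)n=-\tfrac12ha^2.\tag{5.1}$$

The second is the Euler-Maxwell system for isothermal electrons and fixed ions, with $d=1$ and linear polarization:

$$\begin{aligned}&(\varepsilon^2\Box_1+1)a=-hna,\qquad\varepsilon\partial_xE=-n,\qquad\varepsilon\partial_tE=(1+hn)v,\\&\varepsilon\partial_tv+hv\,\varepsilon\partial_xv+\vartheta^2\frac{\varepsilon\partial_xn}{1+hn}=-E-ha\,\varepsilon\partial_xa.\end{aligned}\tag{5.2}$$

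Here $ha$ is the vector potential, $1+hn$ is the density, and $hv$ and $hE$ are the longitudinal velocity and field.

Let $\varphi_0(x_1)$ be real, with $\varphi_0'$ bounded with all its derivatives, $\inf\varphi_0'>0$ and $T\sup|\varphi_0''|<1$. The *chirp* is $\varphi_0''$. Let $g_0\in C_c^\infty(\mathbb R^d)$. The wavenumbers for which Raman decay is possible form the set

$$\mathcal K=\Big\{k>0:\ \langle k\rangle\ge\min_{\eta\in\mathbb R}\big(\langle k-\eta\rangle+\langle\vartheta\eta\rangle\big)\Big\},$$

which contains all large $k$.

**Theorem 5.1.** *Both systems have WKB solutions of any order on $[0,T]$, with initial phase $\varphi_0$ and initial amplitude $g_0$, such that $a=ge^{i\theta}+\bar ge^{-i\theta}+O(h)$ and the plasma variables are $O(h)$.*

(i) *If $\varphi_0''(x_1)=0$ at some $x$ with $g_0(x)\ne0$ and $\varphi_0'(x_1)\in\mathcal K$, they are unstable.*

(ii) *If $\varphi_0''(x_1)\ne0$ at every $x\in\operatorname{supp}g_0$ with $\varphi_0'(x_1)\in\mathcal K$, they are stable on $[0,T]$.*

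*Stability and instability are meant as in Theorems 2.6 and 2.10, with $K>(d+1)/2$, for the vector $u$ defined in Section 5.2. The perturbed solutions are solutions of (5.1) or (5.2).*

In particular, for $k\in\mathcal K$ and any $g_0\not\equiv0$, a phase equal to $kx_1+\nu x_1^2$ near $\operatorname{supp}g_0$ is unstable for $\nu=0$ and stable for every small $\nu\ne0$. The constants in (2.2) depend on $\nu$.

### 5.1. WKB expansion

Let $\varphi(t,x_1)$ solve $\partial_t\varphi+\langle\partial_1\varphi\rangle=0$ with datum $\varphi_0$, and write $k=\partial_1\varphi$ and $\omega=\langle k\rangle$. Along rays, $k$ is constant and

$$\partial_1^2\varphi=\varphi_0''/(1+t\omega^{-3}\varphi_0'').\tag{5.3}$$

In (5.2), express $n$ and $v$ in terms of $E$. The last equation becomes

$$(\varepsilon^2\Box_\vartheta+1)E=-h\big(nE+(1+hn)a\,\varepsilon\partial_xa+\varepsilon\partial_x(v\,\varepsilon\partial_tE)\big).$$

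We look for $a=\sum_{m\ge0}h^ma_m$, where the $a_m=\sum_pa_{m,p}e^{ip\theta}$ are real trigonometric polynomials. We expand the plasma unknown ($n$ or $E$) in the same way, starting at $m=1$.

On the harmonic $p$, the two operators have leading symbols $1-p^2$ and $1-p^2(\omega^2-\vartheta^2k^2)$. The first vanishes only for $p=\pm1$, and the second never vanishes. So all coefficients other than $a_{m,\pm1}$ are determined by division, in terms of lower-order ones.

The harmonic $p=1$ of the first equation, at order $h^2$, reads

$$i\mathcal Tg=\nu_0|g|^2g,\qquad\mathcal T=2\partial_t\varphi\,\partial_t-2k\partial_1+\Box_1\varphi.$$

The coefficient $\nu_0$ is real, because $n_{1,0}$ and $n_{1,2}$ are real multiples of $|g|^2$ and $g^2$. Hence $|g|^2$ solves a linear equation along rays, and $g$ exists on $[0,T]$.

At order $h^{m+2}$ with $m\ge1$, we obtain a linear inhomogeneous differential equation along rays for $(a_{m,1},\bar a_{m,1})$, which we solve with zero data. All terms are supported on the rays issued from $\operatorname{supp}g_0$. Truncation gives Assumption 2.2, with $K_a$ arbitrary, for the first-order systems below.

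### 5.2. First-order form and spectral decomposition

On the exterior algebra of $\mathbb R^{1+d}$, with unit $\mathbf 1$ and generators $e_0,\dots,e_d$, let

$$\mathsf A_0=e_0\wedge{}-\iota_{e_0},\qquad\mathsf A_l=e_l\wedge{}+\iota_{e_l},\qquad\mathsf D_\varsigma=\mathsf A_0+\varsigma\sum_l\mathsf A_l\varepsilon\partial_{x_l}.$$

The matrix $\mathsf A_0$ is skew-symmetric and the $\mathsf A_l$ are symmetric. They anticommute, and $\mathsf D_\varsigma^2=\varsigma^2\varepsilon^2\Delta-1$. The symbol $H_\varsigma$ of $\mathsf D_\varsigma/i$ has eigenvalues $\lambda=\pm\langle\varsigma\xi\rangle$ and projectors $\Pi=\frac12(1+H_\varsigma/\lambda)$. This gives Assumption 2.1, with four branches.

Let $u=(u^{\rm I},u^{\rm II})$, with

$$u^{\rm I}=(\varepsilon\partial_t-\mathsf D_1)(a\mathbf 1)=\varepsilon\partial_ta\,\mathbf 1-ae_0-\sum_l\varepsilon\partial_{x_l}a\,e_l.$$

Then $(\varepsilon\partial_t+\mathsf D_1)u^{\rm I}=-hna\mathbf 1$. For (5.1), define $u^{\rm II}$ in the same way from $n$ and $\mathsf D_\vartheta$. Reading $a$ and $n$ as coordinates of $u$, we obtain a system of the form (1.1).

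For (5.2), define $\rho$ by $1+hn=e^{h\rho/\vartheta}$, and let $u^{\rm II}=v\mathbf 1-Ee_0+\rho e_1$. Then

$$(\varepsilon\partial_t+\mathsf D_\vartheta)u^{\rm II}+hv\,\varepsilon\partial_x(v\mathbf 1+\rho e_1)=-ha\,\varepsilon\partial_xa\,\mathbf 1-hnv\,e_0+(\rho-\vartheta n)\,e_0\wedge e_1.$$

Here $\varepsilon\partial_xa$ is read as a coordinate of $u^{\rm I}$, and $\rho-\vartheta n=-h\rho^2/(2\vartheta)+O(h^2)$. This system has the form (2.5).

In both cases $\vec e=(-i\omega\mathbf 1-e_0-ike_1,\ 0)$. The convective term involves only $u^{\rm II}$, so $\tilde A(\vec e)=0$ and $\tilde A(u)\vec e=0$.

### 5.3. Resonances and separation

The matrices $B(\vec e)$ and $B(\bar{\vec e})$ map each of the two blocks into the line spanned by $\mathbf 1$ in the other block. So $b^\pm_{ij}=0$ unless one branch is a light branch and the other a plasma branch.

For such pairs the coefficients have rank at most one, with ranges contained in the lines spanned by the vectors $\Pi\mathbf 1$. Moreover $|\Phi_{ij}|\ge c|\xi|$ for large $\xi$, since $\vartheta<1$. This gives Assumption 2.4(i), with $q^\pm\in S^{-1}$.

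Suppose that a wave with frequency $\sigma=\lambda_l(\xi)$ takes part in two non-transparent resonances. The frequency of a partner determines its branch. Hence both $(\sigma\pm\omega,\xi\pm\nabla\varphi)$ lie on the variety of the other block.

- For a light wave, subtracting the two relations gives $\sigma\omega=\vartheta^2k\xi_1$. This is impossible, since $|\sigma|>|\xi|$ and $\omega>k$.
- For a plasma wave, adding and subtracting them gives $\sigma^2=|\xi|^2$ and $\sigma\omega=k\xi_1$. This is again impossible, since $\sigma\ne0$.

This proves Assumption 2.4(ii).

### 5.4. Stability index

We have $\Pi\mathbf 1=\frac12\big(\mathbf 1+\lambda^{-1}(\varsigma\sum_l\xi_le_l-ie_0)\big)$. Let $\eta$ be the wavenumber of the plasma wave, and evaluate $\lambda_i$ at $\xi+\nabla\varphi$.

For (5.1), each of the two couplings maps $\Pi\mathbf 1$ to $-\frac i{2\lambda}\mathbf 1$. For (5.2), the factors are $\frac\eta{2\lambda}$ from light to plasma and $-\frac\eta{2\lambda}$ from plasma to light. Hence

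$$\Gamma_{ij}=-\frac1{4\lambda_i\lambda_j}\ \text{ for (5.1)},\qquad\Gamma_{ij}=-\frac{\eta^2}{4\lambda_i\lambda_j}\ \text{ for (5.2)}.$$

A resonance with $\eta=0$ would require $(1\pm\omega)^2-k^2=1$, which is impossible. So $\Gamma$ is real, and it does not vanish at resonances. The proof of Corollary 2.7 applies to both systems.

Since $\lambda_i-\lambda_j=\omega$ at a resonance, $\Gamma>0$ means $\lambda_j<0<\lambda_i$. Such resonances exist exactly when $k\in\mathcal K$. They satisfy $|\lambda_i|,|\lambda_j|<\omega$.

A wave of frequency $\lambda$ has group speed $\varsigma(1-\lambda^{-2})^{1/2}$. So when $\Gamma>0$, *both waves are strictly slower than the pump wave.* By (2.3),

$$\kappa=\partial_1^2\varphi\,(|\mathbf c_0|-\mathbf c_{i,1})(|\mathbf c_0|-\mathbf c_{j,1}),$$

and the last two factors are positive. By (5.3), a resonance with $\Gamma>0$ is stationary if and only if $\varphi_0''$ vanishes at the foot of the ray. Theorems 2.6 and 2.10 now give Theorem 5.1 for the first-order systems.

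It remains to return to (5.1) and (5.2). Their solutions solve the first-order systems, and (2.2) allows them to be continued up to $T$. This proves (ii).

For (i), Section 3.3.2 only requires a compactly supported datum with $\|w(0)\|\le C\varepsilon^K$ and $|\ell V(0)|\ge c\varepsilon^K$. Both components of $V^0$ are multiples of vectors $\Pi\mathbf 1$. If $\phi$ is one of the two wave packets, then

$$\phi\,\Pi\mathbf 1=\tfrac12\big(1+\mathsf D_\varsigma/(i\lambda)\big)(\phi\mathbf 1)+o(1)\quad\text{in }L^2.$$

The first term on the right is generated by the perturbation $\big(i\phi/(2\lambda),\phi/2\big)$ of the free Cauchy data. These data are $(a,\varepsilon\partial_ta)$, $(n,\varepsilon\partial_tn)$ or $(E,v)$, and in the last case the nonlinear relation between $\rho$ and $n$ adds a relative error $o(1)$. Taking real or imaginary parts and multiplying by $\varepsilon^K$, we obtain admissible unstable data. ∎

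## 6. Appendix

### 6.1. Symbols and operators

A smooth function $a$ belongs to $S^m$ if $|\partial_{t,x}^\alpha\partial_\xi^\beta a|\le C_{\alpha\beta}\langle\xi\rangle^{m-|\beta|}$. We write $\operatorname{op}(a)=a^w(t,x,\varepsilon D)$ for its Weyl quantization. We use the following standard facts [Zw], for $a\in S^m$ and $a'\in S^{m'}$.

- The operator $\operatorname{op}(a)$ is uniformly bounded from $\|\cdot\|_{\varepsilon,s}$ to $\|\cdot\|_{\varepsilon,s-m}$, and $\operatorname{op}(a)^*=\operatorname{op}(a^*)$. Symbols which are bounded with all their derivatives give bounded operators on $L^2$.
- We have $\operatorname{op}(a)\operatorname{op}(a')-\operatorname{op}(aa')\in\varepsilon\operatorname{op}(S^{m+m'-1})$.
- If $a$ is scalar, then $\frac i\varepsilon[\operatorname{op}(a),\operatorname{op}(a')]-\operatorname{op}(\{a,a'\})\in\varepsilon\operatorname{op}(S^{m+m'-2})$.
- If $m=0$ and $a\ge0$, then $\operatorname{op}(a)\ge-C\varepsilon$. Hence $\|\operatorname{op}(a)\|\le\sup|a|+O(h)$ for all $a\in S^0$.

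Moreover,

$$e^{-i\theta}\operatorname{op}(a)e^{i\theta}-\operatorname{op}\big(a(z^+)\big)\in\varepsilon\operatorname{op}(S^{m-1}).\tag{6.1}$$

This follows by writing $\varphi(x)-\varphi(y)=(x-y)\cdot\int_0^1\nabla\varphi(y+\sigma(x-y))\,d\sigma$ in the kernel and translating $\xi$.

### 6.2. Functions of the operator $Z$

**Lemma 6.1.** *For $F\in\mathcal F$ and $a\in S^0$, the operators $[Z,\operatorname{op}(a)]$, $[F(Z),\operatorname{op}(a)]$, $D\operatorname{op}(a)$ and $DF(Z)-F'(Z)\operatorname{op}(\kappa)$ are $O(h)$.*

*Proof.* The first and third bounds follow from Section 6.1, since $\Phi$ and $\mu$ are scalar. In the same way $DZ=\operatorname{op}(\kappa)+O(\varepsilon)$ and $[Z,DZ]=O(h)$.

The Fourier transform of $F'$ is bounded and rapidly decreasing, and

$$F(Z)=F(0)+\frac1{2\pi}\int\widehat{F'}(\sigma)\frac{e^{i\sigma Z}-1}{i\sigma}\,d\sigma.$$

The bound $\|[e^{i\sigma Z},X]\|\le|\sigma|\,\|[Z,X]\|$ gives the second estimate. It also gives

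$$De^{i\sigma Z}=i\int_0^\sigma e^{i(\sigma-\sigma')Z}(DZ)e^{i\sigma'Z}\,d\sigma'=i\sigma e^{i\sigma Z}DZ+O(\sigma^2h),$$

from which the last estimate follows. ∎

### 6.3. The Landau-Zener equation

The following facts are classical; see [Ze, Ro].

**Lemma 6.2.** *Consider (1.3) with $b,c\in\mathbb C$ and real $\kappa\ne0$.*

(a) *If $bc\notin\mathbb R$, some solution is unbounded on $[0,\infty)$.*

(b) *If $bc\in\mathbb R\setminus\{0\}$ and $(|V_1|,|V_2|)\to(0,1)$ at $-\infty$, then at $+\infty$*

$$|V_2|^2\to e^{2\pi bc/|\kappa|},\qquad|V_1|^2\to\frac{|b|^2}{bc}\big(e^{2\pi bc/|\kappa|}-1\big).$$

*Proof.* (a) By (3.6), $y'=(i\Delta+O(\tau^{-2}))y$, and the diagonal entries of $i\Delta$ have real parts $\mp r(\kappa\tau)\operatorname{Im}(bc)$. Their difference has a constant sign for $\tau>0$. By Levinson's theorem [Ea, Theorem 1.3.1], there are solutions asymptotic to those of the diagonal system. One of them has size $\tau^{|\operatorname{Im}(bc)/\kappa|}$.

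(b) By complex conjugation we may assume $\kappa>0$. By (3.6), the solution is unique up to a constant of modulus one. It satisfies $V_2''+i\kappa\tau V_2'=bcV_2$.

Let $\nu=bc/\kappa$ and $\zeta=e^{3i\pi/4}\sqrt\kappa\,\tau$. One solution of this equation is $V_2=e^{\zeta^2/4}D_{-i\nu}(\zeta)$, where $D_{-i\nu}$ is the parabolic cylinder function. By [WW, §16.5–16.52], $V_2=\zeta^{-i\nu}+O(1/|\zeta|)$ on both rays $\arg\zeta=-\pi/4$ and $\arg\zeta=3\pi/4$. On the first ray, $V_1=V_2'/c\to0$.

Thus $|V_2|$ goes from $e^{-\pi\nu/4}$ to $e^{3\pi\nu/4}$, which gives the first limit. The second follows from the conservation of $|V_2|^2-\frac{bc}{|b|^2}|V_1|^2$. ∎
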